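\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hyperelliptic Curves from the Fewest Jacobian Nullwerte}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit rational formulas for an equation of any hyperelliptic curve of genus $g\ge3$ in terms of the ratios of $2g$ Jacobian Nullwerte, and we show that the gradients of $g+2$ odd theta functions suffice to recover the curve. Neither number can be lowered. We also express Gu\`ardia's symmetric roots, in every genus, by a radical of the least possible index.
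\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

To find an equation of a curve from its period matrix, one evaluates some theta functions and combines the values algebraically. The evaluations are the expensive step. It is therefore natural to ask how many values are needed, and which algebraic operations are unavoidable.

For hyperelliptic curves there are two families of formulas. The first one uses Thetanullwerte. It goes back to Rosenhain and Thomae \cite{Thomae}; see \cite{Takase} for arbitrary genus and \cite{BILV} for computations. The second one uses gradients of odd theta functions. It rests on Thomae's derivative formula, which has been studied further in \cite{ER}, \cite{Eilers} and \cite{Bernatska}. The determinants of $g$ gradients are the {\em Jacobian Nullwerte}. Gu\`ardia \cite[Corollary 8.3]{Guardia} proved that the cross ratios of the branch points are double ratios of Jacobian Nullwerte, and so obtained a {\em symmetric equation} of the curve in every genus. His general construction takes of the order of $g^2$ gradients. In genus~2 he gives a formula without radicals, in eight Nullwerte formed from six gradients. In genus~3 he uses eighteen gradients and a sixth root \cite[Theorems 9.1 and 10.2]{Guardia}.

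Much of the related work concerns other curves. A general curve is determined by the set of all its theta hyperplanes \cite{CS}, and a general principally polarized abelian variety by the set of all its gradients \cite{GSM}. Effective versions are known in low genus (\cite{Guardia3}, \cite{CL}, \cite{HPS}). As far as we know, the least amount of data needed in the hyperelliptic case had not been determined. We prove the following sharp form of Gu\`ardia's theorem.

\begin{itemize}
\item[a)] For every hyperelliptic curve of genus $g\ge3$ and every numbering of its Weierstrass points, $2g$ specified Jacobian Nullwerte give an equation of the curve. Its coefficients are explicit rational functions of their ratios (theorem \ref{main}). The ratios of $2g-1$ Nullwerte do not even determine the general curve (proposition \ref{lower}).
\item[b)] These Nullwerte are formed from $g+2$ gradients, or from $g+3$ when $g\equiv1\pmod3$. In the latter case another system of $g+2$ gradients recovers the general curve, and every curve after a suitable numbering (theorem \ref{twisted}). No system of $g+1$ gradients does.
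\item[c)] If one only allows double ratios, or other expressions which depend on the theta hyperplanes alone, the least number of gradients is $g+4$ (theorem \ref{double}).
\item[d)] Each symmetric root is a radical of index $g/\gcd(g,2)$ of a monomial in $g$ Jacobian Nullwerte, and no smaller index is possible (theorem \ref{roots}). Thus a formula without radicals exists only in genus~2.
\end{itemize}

The main observation is that the two linear relations among $g+2$ cyclically chosen gradients display $g+2$ of the branch points. The scale factors of the same gradients give the residues of a rational function whose zeros are the other $g$ branch points. We do not know whether, for $g\equiv1\pmod3$, one system of $g+2$ gradients can serve for all curves and all numberings.

As in \cite{Guardia}, the period matrix is assumed to be hyperelliptic; the theorems of Mumford \cite{Mumford} and Poor \cite{Poor} decide whether it is. After some preliminaries, we determine in section \ref{s-thomae} the signs that we need in Thomae's formula. Section \ref{s-eq} contains the proofs of a) and b), and sections \ref{s-double} and \ref{s-roots} those of c) and d). Our counts, like the earlier ones, suppose that the characteristics have been matched with the Weierstrass points. We show in section \ref{s-label} that a randomized algorithm finds this matching with polynomially many evaluations. The last section specializes the results to genus 2 and 3.

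\section{Preliminaries on hyperelliptic curves and Jacobian Nullwerte}

\subsection{Notation}

The facts recalled here can be found in \cite[Chapter III]{Mumford}. Let
$$
C:\ y^2=f(x)=\prod_{k\in B}(x-\alpha_k),\qquad |B|=2g+2,
$$
be a complex hyperelliptic curve of genus $g\ge2$, with Weierstrass points $W_k=(\alpha_k,0)$. For $S\subset B$ put $W_S=\sum_{k\in S}W_k$ and $P_S=\prod_{k\in S}(x-\alpha_k)$. We write cross ratios as
$$
\mu_{ijrs}=\frac{(\alpha_i-\alpha_r)(\alpha_j-\alpha_s)}{(\alpha_i-\alpha_s)(\alpha_j-\alpha_r)}.
$$

Let $Z\in\HH_g$ be the normalized period matrix for an arbitrary symplectic basis of $H_1(C,\Z)$. We identify a characteristic $m=(m',m'')\in\{0,\frac12\}^{2g}$ with the two-torsion point $Zm'+m''$ of $J(C)=\C^g/(1_g|Z)$, and add characteristics modulo $\Z^{2g}$. Put
$$
\chi(m,\delta)=(-1)^{4\,m'\cdot\delta''},\qquad e(m)=\chi(m,m),\qquad
\langle m,\delta\rangle=\chi(m,\delta)\chi(\delta,m).
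$$
Thus $e$ is the parity, $\langle\ ,\ \rangle$ is the Weil pairing, and $e(m+\delta)=e(m)e(\delta)\langle m,\delta\rangle$. The characteristics $\eta_{ab}$ of the points $W_a-W_b$ generate $J(C)[2]$ and satisfy
$\langle\eta_{ab},\eta_{cd}\rangle=(-1)^{|\{a,b\}\cap\{c,d\}|}$.

Let
$$
\theta[m](z)=\sum_{k\in\Z^g}\exp\bigl(\pi i\,{}^t(k+m')Z(k+m')+2\pi i\,{}^t(k+m')(z+m'')\bigr).
$$
For $|S|=g-1$ there is a unique characteristic $m_S$ such that $\theta[m_S]$ vanishes exactly at the classes $z$ for which $z+W_S$ is effective. It is odd, and $m_S-m_{S'}$ is the class of $W_S-W_{S'}$. The gradient of $\theta[m_S]$ at the origin defines a differential on $C$ with divisor $2W_S$, so that
\begin{equation}\label{HS}
H_S:=\sum_{i=1}^g\frac{\partial\theta[m_S]}{\partial z_i}(0)\,dz_i=c_S\,P_S(x)\frac{dx}y,\qquad c_S\in\C^*.
\end{equation}
The Jacobian Nullwert of $g$ odd characteristics is
$$
[m_1,\dots,m_g]=\det\left(\frac{\partial\theta[m_j]}{\partial z_i}(0)\right).
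$$
Up to a common non-zero factor, $[m_{S_1},\dots,m_{S_g}]$ is the determinant of the coefficients of the polynomials $c_{S_j}P_{S_j}$.

\subsection{Equations in partial fractions}

Fix $K\subset B$ with $|K|=g+2$. The function $f/P_K^2$ has simple poles and a double zero at infinity. Hence
\begin{equation}\label{rho}
\frac{f}{P_K^2}=\sum_{t\in K}\frac{\rho_t}{x-\alpha_t},\qquad
\rho_t=\frac{f'(\alpha_t)}{P_K'(\alpha_t)^2}\ne0,\qquad \sum_{t\in K}\rho_t=0.
\end{equation}

\begin{lemma}\label{pf}
Let $(x_t)_{t\in K}$ be the image of $(\alpha_t)_{t\in K}$ under a M\"obius transformation, and let $(R_t)$ be a non-zero multiple of $(\rho_t)$. Then $C$ is the smooth projective model of
$$
Y^2=\sum_{x_t\ne\infty}\frac{R_t}{X-x_t}.
$$
\end{lemma}

\begin{proof}
Let $X$ be the transform of $x$. The differentials $\sum R_t\,dx/(x-\alpha_t)$ and $\sum_{x_t\neq\infty}R_t\,dX/(X-x_t)$ have the same simple poles and residues, so they are equal. The lemma follows from (\ref{rho}), because $dX/dx$ is a square in $\C(x)$.
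\end{proof}

\section{Thomae's derivative formula with signs}\label{s-thomae}

Thomae's formula (\cite{Thomae}, \cite[Theorem 4.1]{Guardia}) gives the ratios of the constants $c_S$ up to eighth roots of unity. We need them more precisely, for an arbitrary homology basis. The argument is the classical one, which compares a theta quotient with a symmetric function on the curve.

\begin{proposition}\label{thomae}
Let $a\ne b$ be in $B$ and let $\eta=\eta_{ab}$. There is a number $\kappa_{ab}$, with $\kappa_{ab}^2=-e(\eta)f'(\alpha_b)/f'(\alpha_a)$, such that for every $T\subset B\setminus\{a,b\}$ with $|T|=g-2$,
$$
\left(\frac{c_{T\cup a}}{c_{T\cup b}}\right)^2=\chi(m_{T\cup a},\eta)\,\kappa_{ab}\,\frac{P_T(\alpha_a)}{P_T(\alpha_b)}.
$$
\end{proposition}

\begin{proof}
Consider the function $F_T=\theta[m_{T\cup a}]^2/\theta[m_{T\cup b}]^2$ on $J(C)$. The theta series shows that for a two-torsion point $\delta$,
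\begin{equation}\label{shift}
F_T(z+\delta)=\chi(\delta,\eta)\,\frac{\theta[m_{T\cup a}+\delta](z)^2}{\theta[m_{T\cup b}+\delta](z)^2}.
\end{equation}
Write $z=D-W_T-W_a-W_b$, with $D$ effective of degree $g$. Let $U$ be the monic polynomial whose roots are the abscissas of the points of $D$. The map $D\mapsto z$ is birational, and a comparison of divisors on $J(C)$ gives
\begin{equation}\label{FU}
F_T(z)=k_T\,U(\alpha_b)/U(\alpha_a)
\end{equation}
for a constant $k_T$. Applying (\ref{shift}) with $\delta=W_T-W_{T'}$, we see that $\chi(m_{T\cup a},\eta)k_T$ does not depend on $T$.

Take $D$ general, and let $\tilde D$ and $\tilde U$ correspond to $z+\eta$. If $\iota$ is the hyperelliptic involution, the divisor $D+\iota\tilde D+W_a+W_b$ belongs to $|(g+1)g^1_2|$. It contains $W_a$ only once, so it is cut out by $y-V(x)$ for a polynomial $V$ of degree at most $g+1$. Then $V(\alpha_a)=V(\alpha_b)=0$, and $f-V^2$ is a constant multiple of $(x-\alpha_a)(x-\alpha_b)U\tilde U$. Differentiating at $\alpha_a$ and $\alpha_b$, we get
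$$
\frac{U(\alpha_b)\tilde U(\alpha_b)}{U(\alpha_a)\tilde U(\alpha_a)}=-\frac{f'(\alpha_b)}{f'(\alpha_a)}.
$$
By (\ref{shift}), $F_T(z)F_T(z+\eta)=e(\eta)$. Therefore $k_T^2=-e(\eta)f'(\alpha_a)/f'(\alpha_b)$.

Finally take $D=W_T+Q_a+Q_b$, where $Q_a$ and $Q_b$ are the points of ordinate $h$ near $W_a$ and $W_b$, and let $h\to0$. Put
$$
A=\frac{P_T(\alpha_b)f'(\alpha_a)}{P_T(\alpha_a)f'(\alpha_b)}.
$$
Since $x(Q_a)-\alpha_a\sim h^2/f'(\alpha_a)$, and likewise for $b$, the right side of (\ref{FU}) tends to $-k_TA$. On the other hand $dx/y=2\,dy/f'(x)$, so (\ref{HS}) gives
$$
\theta[m_{T\cup a}](z)\sim 2h\,c_{T\cup a}\,P_T(\alpha_b)(\alpha_b-\alpha_a)/f'(\alpha_b),
$$
and the same with $a$ and $b$ exchanged. Thus the left side of (\ref{FU}) tends to $(c_{T\cup a}/c_{T\cup b})^2A^2$. We obtain $(c_{T\cup a}/c_{T\cup b})^2=-k_T/A$, which is the assertion.
\end{proof}

For a triple $\tau\subset K$, the set $K\setminus\tau$ has $g-1$ elements. We write $m(\tau)$, $c(\tau)$ and $H(\tau)$ for $m_{K\setminus\tau}$, $c_{K\setminus\tau}$ and $H_{K\setminus\tau}$. Let $\Delta(\tau)$ be the discriminant of the cubic $P_\tau$. We fix one triple $\tau_0$ and define the signs
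$$
\varepsilon(\tau)=(-1)^{|\tau\setminus\tau_0|}\,e\bigl(m(\tau)-m(\tau_0)\bigr).
$$

\begin{corollary}\label{triples}
There is a non-zero constant $\gamma$ such that, for every triple $\tau\subset K$,
$$
\varepsilon(\tau)\,\frac{c(\tau)^4}{\Delta(\tau)}=\gamma\prod_{t\in\tau}\rho_t .
$$
\end{corollary}

\begin{proof}
Let $\tau=\{p,q,b\}$, $\tau'=\{p,q,a\}$ and $T=K\setminus\{p,q,a,b\}$. Proposition \ref{thomae} and (\ref{rho}) give
$$
\frac{c(\tau)^4}{c(\tau')^4}
=-e(\eta_{ab})\frac{f'(\alpha_b)/P_T(\alpha_b)^2}{f'(\alpha_a)/P_T(\alpha_a)^2}
=-e(\eta_{ab})\frac{\rho_b\,\Delta(\tau)}{\rho_a\,\Delta(\tau')}.
$$
One passes from $\tau_0$ to any triple $\tau$ by $|\tau\setminus\tau_0|$ such exchanges, along disjoint pairs $\{a,b\}$. The corresponding points $\eta_{ab}$ are mutually orthogonal, so the product of their parities is the parity of their sum $m(\tau)-m(\tau_0)$.
\end{proof}

\section{Jacobian Nullwerte and equations}\label{s-eq}

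\subsection{Cyclic systems}

We begin with an elementary identity.

\begin{lemma}\label{cycle}
Let $n\ge4$ and let $\alpha_j$, $j\in\Z/n$, be distinct numbers. The linear relations among the functions
$$
\phi_j=\frac{\alpha_{j-1}-\alpha_{j+1}}{(x-\alpha_{j-1})(x-\alpha_j)(x-\alpha_{j+1})}
$$
are spanned by $\sum\phi_j=0$ and $\sum\alpha_j\phi_j=0$.
\end{lemma}

\begin{proof}
We have
\begin{gather*}
\phi_j=\frac1{(x-\alpha_{j-1})(x-\alpha_j)}-\frac1{(x-\alpha_j)(x-\alpha_{j+1})},\\
(x-\alpha_j)\phi_j=\frac1{x-\alpha_{j-1}}-\frac1{x-\alpha_{j+1}}.
\end{gather*}
Summing over $j$ gives both relations. The functions $\phi_1,\dots,\phi_{n-2}$ are independent, since each has a pole which the preceding ones lack.
\end{proof}

Put $n=g+2$ if $g\not\equiv1\pmod 3$, and $n=g+1$ if $g\equiv1\pmod3$. Thus $3\nmid n$. We number $g+2$ of the Weierstrass points, in any way, by the set $K=\Z/n$ in the first case and by $K=\Z/n\cup\{*\}$ in the second. The {\em cyclic system} consists of the characteristics
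$$
m_j=m(\tau_j),\qquad \tau_j=\{j-1,j,j+1\},\qquad j\in\Z/n.
$$
When $n=g+1$ we add $\tilde m_0=m(\{-1,0,*\})$ and $\tilde m_1=m(\{0,2,*\})$. We denote the corresponding constants and differentials by $c_j,H_j$ and $\tilde c_j,\tilde H_j$.

\begin{definition}\label{def}
For $0\le i<j<n$, let $[i|j]=-[j|i]$ be $(-1)^{i+j}$ times the Jacobian Nullwert of the sequence $m_0,\dots,m_{n-1}$ with $m_i$ and $m_j$ omitted, followed by $\tilde m_1$ if $n=g+1$. Put $[j|j]=0$ and
$$
x_j=\frac{[1|j]}{[0|j]},\qquad
s_j=\frac{[j-1|j+1]}{[j-1|j]\,[j|j+1]},\qquad
r_j=\varepsilon(\tau_j)\,s_j^2 .
$$
If $n=g+1$, let $[0|1]^\sim$ be obtained from $[0|1]$ by replacing $\tilde m_1$ with $\tilde m_0$.
\end{definition}

\begin{proposition}\label{gale}
The numbers $[i|j]$, $i\ne j$, are non-zero. Moreover:
\begin{itemize}
\item[a)] The points $x_0=\infty$, $x_1=0$, $x_2,\dots,x_{n-1}$ are the images of $\alpha_0,\dots,\alpha_{n-1}$ under a M\"obius transformation.
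\item[b)] The vector $(r_j)_j$ is proportional to $(\rho_{j-1}\rho_j\rho_{j+1})_j$.
\item[c)] If $n=g+1$, the image $x_*$ of $\alpha_*$ under the same transformation is given by
$$
\frac{x_2-x_*}{x_{-1}-x_*}=\chi(\eta_{1,*},\eta_{-1,2})\,\frac{s_1}{s_0}\left(\frac{[0|1]^\sim}{[0|1]}\right)^2 .
$$
\end{itemize}
\end{proposition}

\begin{proof}
Put $\lambda_j=(\alpha_{j-1}-\alpha_{j+1})/c_j$, so that $\lambda_jH_j=\phi_jP_K\,dx/y$. By lemma \ref{cycle}, the relations among the $H_j$ are spanned by $(\lambda_j)_j$ and $(\lambda_j\alpha_j)_j$. If $n=g+2$, the $H_j$ span all holomorphic differentials. If $n=g+1$, they span those which vanish at $W_*$, and $\tilde H_0,\tilde H_1$ do not vanish there.

The signed maximal minors of a matrix of full rank are proportional to the complementary minors of its matrix of relations. (This is Gale duality, cf.\ \cite{EP}.) Hence there is a constant $\kappa\ne0$ with
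\begin{equation}\label{minors}
[i|j]=\kappa\,\lambda_i\lambda_j(\alpha_i-\alpha_j).
\end{equation}
This proves the first assertion and a). It also gives
\begin{equation}\label{sj}
\kappa s_j=\frac{\alpha_{j-1}-\alpha_{j+1}}{\lambda_j^2(\alpha_{j-1}-\alpha_j)(\alpha_j-\alpha_{j+1})}.
\end{equation}
Substituting the value of $\lambda_j$ we find $\kappa^2s_j^2=c_j^4/\Delta(\tau_j)$, and b) follows from corollary \ref{triples}.

For c), evaluation at $W_*$ shows that
$$
\frac{[0|1]^\sim}{[0|1]}=\frac{\tilde H_0}{\tilde H_1}(W_*)=\frac{\tilde c_0}{\tilde c_1}\cdot\frac{\alpha_*-\alpha_2}{\alpha_*-\alpha_{-1}}.
$$
Apply proposition \ref{thomae}, with $a=2$ and $b=-1$, to the sets $K\setminus\{-1,0,2,*\}$ and $K\setminus\{-1,0,1,2\}$. Dividing the two results, we get
$$
\frac{\tilde c_0^{\,2}}{\tilde c_1^{\,2}}=\chi(\eta_{1,*},\eta_{-1,2})\,\frac{c_0^2}{c_1^2}\cdot
\frac{(\alpha_2-\alpha_1)(\alpha_{-1}-\alpha_*)}{(\alpha_2-\alpha_*)(\alpha_{-1}-\alpha_1)}.
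$$
By (\ref{sj}),
$$
\frac{c_0^2}{c_1^2}=\frac{s_0}{s_1}\cdot\frac{(\alpha_{-1}-\alpha_0)(\alpha_{-1}-\alpha_1)}{(\alpha_1-\alpha_2)(\alpha_0-\alpha_2)}.
$$
These three equalities show that the right side in c) is $\mu_{-1,2,0,*}$. So is the left side, because $x_0=\infty$.
\end{proof}

\subsection{The equation of the curve}

\begin{theorem}\label{equation}
Let $C$ be any hyperelliptic curve of genus $g\ge2$. Put
$$
R_j=\begin{cases}
r_{j+1}\,r_{j+4}\cdots r_{j+n-1}&\text{if } n\equiv2\pmod3,\\
(r_{j+2}\,r_{j+5}\cdots r_{j+n-2})^{-1}&\text{if } n\equiv1\pmod3.
\end{cases}
$$
\begin{itemize}
\item[a)] If $g\not\equiv1\pmod3$, then $R_0+\dots+R_{n-1}=0$ and $C$ has the equation
$$
Y^2=\sum_{j=1}^{n-1}\frac{R_j}{X-x_j}.
$$
\item[b)] If $g\equiv1\pmod3$, then $C$ has the equation
$$
Y^2=\sum_{j=1}^{n-1}\frac{R_j}{X-x_j}-\frac{R_0+\dots+R_{n-1}}{X-x_*}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
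If $n\equiv2$, the triples $\tau_{j+1},\tau_{j+4},\dots,\tau_{j+n-1}$ cover $j$ twice and every other element of $\Z/n$ once. If $n\equiv1$, the triples $\tau_{j+2},\tau_{j+5},\dots,\tau_{j+n-2}$ partition the complement of $j$. In both cases proposition \ref{gale} b) shows that $(R_j)$ is proportional to $(\rho_j)_{j\in\Z/n}$. We conclude by (\ref{rho}) and lemma \ref{pf}.
\end{proof}

Multiplying by the square of the common denominator, we obtain a polynomial of degree $2g+1$ which vanishes at $0$. A rescaling of $X$ and $Y$ turns it into a symmetric equation in the sense of \cite{Guardia}.

Not all the Nullwerte $[i|j]$ are needed. The next statement is our main result.

\begin{theorem}\label{main}
Let $g\ge3$. Every hyperelliptic curve of genus $g$, with any numbering of its Weierstrass points, is determined by the ratios of the following $2g$ Jacobian Nullwerte.
\begin{itemize}
\item[a)] If $g\not\equiv1\pmod3$: $[0|j]$ and $[1|j]$ for $2\le j\le g$, together with $[-1|2]$ and $[-1|3]$.
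\item[b)] If $g\equiv1\pmod3$: $[0|j]$ and $[1|j]$ for $2\le j\le g$, together with $[0|1]$ and $[0|1]^\sim$.
\end{itemize}
The coefficients of an equation of the curve are explicit rational functions over $\Q$ of these ratios, defined for every curve.
\end{theorem}

\begin{proof}
Multiplying all Nullwerte by a common factor changes neither the points $x_j,x_*$ nor the ratios of the $r_j$. So we may argue with the Nullwerte themselves. In case b), the relations
$$
[0|1]\,[i|j]=[0|i]\,[1|j]-[0|j]\,[1|i],
$$
which follow from (\ref{minors}), give all the $[i|j]$. Then theorem \ref{equation} applies.

In case a), split $\Z/n$ into $I=\{-1,0,1\}$ and $J=\{2,\dots,g\}$. Put $u_0=(1,0)$ and $u_1=(0,1)$. Define $u_j\in\C^2$ for $j\in J$, and then $u_{-1}$, by the linear equations $\det(u_i,u_j)=[i|j]$, where $(i,j)$ runs over the $2g$ pairs in the statement.

By (\ref{minors}) there are pairwise independent vectors $v_j$ with $\det(v_i,v_j)=[i|j]$ for all $i,j$. Let $M$ be the linear map taking $v_0,v_1$ to $u_0,u_1$. The equations above have the unique solution
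$$
u_i=Mv_i\quad(i\in I),\qquad u_j=(\det M)^{-1}Mv_j\quad(j\in J).
$$
Now substitute $\det(u_i,u_j)$ for $[i|j]$ throughout definition \ref{def}. The $x_j$ do not change. The $r_j$ are multiplied by one constant on $I$ and by another on $J$. We therefore know
$$
r_{j+1}/r_j=\rho_{j+2}/\rho_{j-1}\qquad\text{for } j\ne1,-2,
$$
that is, every ratio $\rho_{t+3}/\rho_t$ with $t\neq0,-3$. Since $3\nmid n$, the indices $3,6,\dots,3(n-1)$ run through the non-zero classes modulo $n$. So we know the $\rho_t$, $t\ne0$, up to a common factor. As $x_0=\infty$, lemma \ref{pf} needs nothing more.
\end{proof}

\subsection{A smaller system for $g\equiv1\pmod3$}

In this subsection $g\equiv1\pmod 3$, and we take instead $n=g+2$ and $K=\Z/n$. Now $3\mid n$, and the products of three consecutive $\rho_t$ carry too little information. We alter two of the triples. The {\em twisted system} consists of the $g+2$ characteristics $m_j=m(\tau_j)$, where
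$$
\tau_{1}=\{-1,0,2\},\qquad\tau_{-1}=\{-2,0,1\},\qquad \tau_j=\{j-1,j,j+1\}\quad(j\ne\pm1).
$$

\begin{theorem}\label{twisted}
If $\rho_0+\rho_3+\dots+\rho_{n-3}\ne0$, then an equation of $C$ is given by rational functions of the ratios of the Jacobian Nullwerte of the twisted system. This condition holds for the general curve, and for every curve after a suitable numbering of $K$.
\end{theorem}

\begin{proof}
Keep the functions $\phi_j$ of lemma \ref{cycle}, and put $\beta_{\pm1}=(\alpha_0-\alpha_{\pm2})/(\alpha_{\pm1}-\alpha_{\pm2})$. One checks that
$$
\phi_1+\beta_1\phi_0=\frac{\beta_1(\alpha_{-1}-\alpha_2)}{P_{\tau_1}},\qquad
\phi_{-1}+\beta_{-1}\phi_0=\frac{\beta_{-1}(\alpha_{-2}-\alpha_1)}{P_{\tau_{-1}}}.
$$
Accordingly put $\lambda_1=\beta_1(\alpha_{-1}-\alpha_2)/c_1$ and $\lambda_{-1}=\beta_{-1}(\alpha_{-2}-\alpha_1)/c_{-1}$, and define the other $\lambda_j$ as before. Let $a_j=(\alpha_j,1)\in\C^2$. By lemma \ref{cycle}, the relations among the $H_j$ are spanned by the two components of
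$$
\lambda_0\,(a_0-\beta_1a_1-\beta_{-1}a_{-1})\,H_0+\sum_{j\ne0}\lambda_ja_jH_j=0 .
$$

Let $\pi_\pm$ be the projection of $\C^2$ onto $\C a_{\pm1}$ along $\C a_{\pm2}$, and let $\Lambda=1-\pi_+-\pi_-$. Then $\pi_\pm a_0=\beta_{\pm1}a_{\pm1}$, so the coefficient of $H_0$ is $\lambda_0\Lambda a_0$. The map $\Lambda$ is invertible, since it takes $a_{\pm2}$ to a non-zero multiple of $a_{\mp2}$.

Form the numbers $[i|j]$ for the twisted system, and choose vectors $v_j$ with $\det(v_i,v_j)=[i|j]$. By Gale duality, after a linear change of coordinates, $v_0=\lambda_0\Lambda a_0$ and $v_j=\lambda_ja_j$ for $j\ne0$. The map $\Lambda$ can be computed from $v_{\pm1}$ and $v_{\pm2}$. Replace $v_0$ by $\Lambda^{-1}v_0$, and define $x_j$ and $s_j$ from the new determinants. Then (\ref{minors}) and (\ref{sj}) hold again. In particular the $x_j$ are a M\"obius image of the $\alpha_j$, and
$$
\kappa^2s_j^2=\frac{c_j^4}{\Delta(\tau_j)}\quad(j\ne\pm1),\qquad
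\kappa^2s_{\pm1}^2=\frac{c_{\pm1}^4}{\Delta(\tau_{\pm1})}\,\mu_{\pm1,\mp1,\pm2,0}^2 .
$$
The cross ratios are known from the $x_j$. So corollary \ref{triples} gives the products $p_j=\prod_{t\in\tau_j}\rho_t$ up to a common factor. The quotients
$$
\frac{p_{j+1}}{p_j}=\frac{\rho_{j+2}}{\rho_{j-1}}\quad(2\le j\le n-3),\qquad
\frac{p_1}{p_0}=\frac{\rho_2}{\rho_1},\qquad
\frac{p_1}{p_2}=\frac{\rho_{-1}\rho_0}{\rho_1\rho_3}
$$
determine the $\rho_t$ with $3\nmid t$ up to one factor, and those with $3\mid t$ up to another. Under our hypothesis the equation $\sum\rho_t=0$ fixes the ratio of the two factors, and lemma \ref{pf} applies.

If the hypothesis failed for all numberings of $K$, every $n/3$ of the $\rho_t$ would add up to zero. The $\rho_t$ would then be equal, hence zero, contrary to (\ref{rho}). In particular the hypothesis is a non-empty Zariski open condition on the branch points.
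\end{proof}

\subsection{Lower bounds}

The hyperelliptic period matrices form a locus of dimension $2g-1$. If some functions of $Z$ depend locally on at most $2g-2$ parameters, then they are constant on a positive-dimensional family through a general point of this locus. Such a family contains infinitely many non-isomorphic curves, and we say that the functions {\em do not determine the general curve}.

\begin{proposition}\label{lower}
Let $g\ge2$. The ratios of fewer than $2g$ Jacobian Nullwerte do not determine the general curve. Neither do the ratios of all the Jacobian Nullwerte formed from fewer than $g+2$ characteristics.
\end{proposition}

\begin{proof}
The ratios of at most $2g-1$ numbers depend on at most $2g-2$ parameters. From $g+1$ characteristics one can form, up to sign, only $g+1\le2g-1$ Jacobian Nullwerte.
\end{proof}

\section{Double ratios of Jacobian Nullwerte}\label{s-double}

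The double ratios in \cite[Corollary 8.3]{Guardia} do not change when each gradient is multiplied by its own scalar. We call a rational function of Jacobian Nullwerte with this property {\em projective}. It depends only on the theta hyperplanes.

In this section $B=\{1,\dots,2g+2\}$, and $(p..b)$ denotes the set $\{p,p+1,\dots,b\}$. We use the $g+4$ sets
$$
S_j=(j..j+g-2),\qquad 1\le j\le g+4 .
$$
Let $I=(p..b)$, with $1\le|I|\le g-1$, $b\ge g-1$ and $p\le g+4$. Then $I\subset S_j$ exactly for the $g-|I|$ indices $b-g+2\le j\le p$. For two such intervals with $|I|+|J|=g$, let $N(I,J)$ be the Jacobian Nullwert of the $m_{S_j}$ with $S_j\supset I$, followed by the $m_{S_j}$ with $S_j\supset J$, each list in increasing order.

\begin{theorem}\label{double}
Let $C$ be any hyperelliptic curve of genus $g\ge2$.
\begin{itemize}
\item[a)] Let $g\le b\le g+2$, $b-g<p<b$ and $q=p+g+1$. Put $I=(p..b-1)$, $I'=(p+1..b)$, $J=(b+1..q-1)$ and $J'=(b+2..q)$. Then
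$$
\mu_{p,b,b+1,q}=\frac{N(I,J)\,N(I',J')}{N(I,J')\,N(I',J)}.
$$
\item[b)] These double ratios determine all the branch points, up to a M\"obius transformation.
\item[c)] The projective functions of the Jacobian Nullwerte formed from $g+3$ characteristics do not determine the general curve.
\end{itemize}
\end{theorem}

\begin{proof}
a) The polynomials $P_{S_j}$ with $S_j\supset I$ are independent, because $P_{S_j}$ does not vanish at $\alpha_{j-1}$ and the preceding ones do. So they form a basis of the multiples of $P_I$ of degree less than $g$. Sylvester's formula for the resultant gives, up to a factor depending only on $|I|$ and $|J|$,
$$
N(I,J)=\gamma_I\gamma_J\prod_{s\in I,\ t\in J}(\alpha_s-\alpha_t),
$$
where $\gamma_I\ne0$ depends only on $I$. In the double ratio everything cancels except the four factors of $\mu_{p,b,b+1,q}$.

b) Call the indices $g,\dots,g+3$ central. Fix $p\in\{1,\dots,g+1\}$ and send $\alpha_p,\alpha_q$ to $0,\infty$. Then a) gives $\alpha_{b+1}/(\alpha_{b+1}-\alpha_b)$ for all consecutive central indices strictly between $p$ and $q$. So we know, up to a M\"obius transformation, the configuration formed by $\alpha_p$, $\alpha_q$ and the central points with index in $(p..q)$. For $p=2$ it contains the four central points, and for every $p$ it contains at least three of them. The pairs $\{p,q\}$ cover $B$, and b) follows.

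c) We may suppose that $g$ of the gradients form a basis at a general point, since otherwise all the Nullwerte vanish. The other three are then given by a $3\times g$ matrix, whose pattern of zeros we may take to be locally constant. A projective function depends only on this matrix, up to scaling of rows and columns. If some column has no zero entry, it can be scaled to $(1,1,1)$, and each of the others leaves at most two parameters. Otherwise each column leaves at most one. In both cases there are at most $2g-2$ parameters.
\end{proof}

\section{Jacobian Nullwerte and symmetric roots}\label{s-roots}

For distinct $i,j,k\in B$, the symmetric roots of \cite{Guardia} are
$$
\ell_{ijk}=p_{ij}\,\frac{\alpha_i-\alpha_k}{\alpha_j-\alpha_k},\qquad
p_{ij}^{4g}=\left(\frac{f'(\alpha_j)}{f'(\alpha_i)}\right)^2 .
$$
For fixed $i,j$ they are defined up to a common $4g$-th root of unity, and $Y^2=X\prod_k(X-\ell_{ijk})$ is a symmetric equation of $C$. Their ratios are cross ratios, so it is enough to compute one of them.

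Choose $S\subset B\setminus\{i,j\}$ with $|S|=g-1$ and $k\in S$. Let $N$ be the Jacobian Nullwert of the $g$ characteristics attached to the subsets of $S\cup i$ with $g-1$ elements. For $t\in S$, let $N_t$ be obtained from $N$ by replacing $m_{(S\setminus t)\cup i}$ with $m_{(S\setminus t)\cup j}$.

\begin{theorem}\label{roots}
Let $g\ge2$ and $d=g/\gcd(g,2)$.
\begin{itemize}
\item[a)] Every solution $\ell$ of
$$
\ell^{\,d}=\left(\frac{N\prod_{t\in S}N_t}{N_k^{\,g}}\right)^{2d/g}
$$
is a determination of $\ell_{ijk}$.
\item[b)] Let $\nu\ge1$. Suppose that a meromorphic function on $\HH_g$ is defined, and equal to a determination of $\ell_{ijk}^{\,\nu}$, on a non-empty open part of the hyperelliptic locus. Then $d$ divides $\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
a) The polynomials which enter $N$ are proportional to a Lagrange basis, so $N\ne0$. Let $T=S\setminus t$ and $u_s=(\alpha_i-\alpha_s)/(\alpha_j-\alpha_s)$. The polynomial $P_{T\cup i}-u_tP_{T\cup j}$ is a constant multiple of $P_S$. Hence $N/N_t=u_t\,c_{T\cup i}/c_{T\cup j}$, and proposition \ref{thomae} gives
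$$
(N/N_t)^8=u_t^8\,p_{ij}^{4g}\prod_{s\in T}u_s^4=\ell_{ijt}^4\,L^4,\qquad L=\prod_{s\in S}\ell_{ijs}.
$$
The product of these numbers over $t\in S$ is $L^{4g}$. Dividing $(N/N_k)^{8g}$ by it, we find
$$
\left(\frac{N\prod_tN_t}{N_k^{\,g}}\right)^8=\ell_{ijk}^{4g}.
$$
So $\ell^{4g}=\ell_{ijk}^{4g}$, as required.

b) Place $\alpha_i$ at $0$ and $\alpha_j$ at $\infty$. Up to a root of unity, $\ell_{ijk}=\alpha_k(\prod_{s\ne i,j}\alpha_s)^{-1/2g}$. Both $Z$ and the branches of $\ell_{ijk}$ are holomorphic on the universal cover of the space of the remaining branch points. The assumed identity holds for one branch on an open set, hence everywhere, as an identity of meromorphic functions.

Consider the loop in which two branch points other than $\alpha_k$, placed close to $0$, turn rigidly twice around $0$. The resulting braid is the square of the Dehn twist along a circle enclosing three branch points. Up to the hyperelliptic involution, it lifts to the Dehn twist along the preimage of this circle, which is a separating curve on $C$. That twist acts trivially on $H_1(C,\Z)$, so $Z$ is unchanged. But the argument of $\prod\alpha_s$ grows by $8\pi$, so $\ell_{ijk}$ is multiplied by $\exp(-4\pi\sqrt{-1}/g)$. Therefore $g$ divides $2\nu$.
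\end{proof}

Part b) applies equally to formulas in Thetanullwerte or in higher derivatives of theta functions.

\section{Numbering the two-torsion points}\label{s-label}

To apply our formulas to a given matrix $Z$ one must know the characteristics $m_S$. They can be read off from the complete list of vanishing Thetanullwerte, but that list is exponentially long. It can be avoided by means of the theorem of Goldreich and Levin (\cite{GL}, \cite[\S3.5]{OD}), which we recall. Suppose that we can evaluate a function $\psi:\mathbb F_2^r\to\{\pm1\}$, and let $0<\sigma\le1$. There is a randomized algorithm, running in time polynomial in $r$ and $1/\sigma$, which with high probability lists all the characters at which the normalized Fourier transform satisfies $|\hat\psi|\ge\sigma$, and none at which $|\hat\psi|<\sigma/2$.

\begin{proposition}
There is a randomized algorithm which, given a hyperelliptic $Z\in\HH_g$, finds with high probability the map $S\mapsto m_S$ for some numbering of the Weierstrass points. It tests the vanishing of a number of Thetanullwerte bounded by a polynomial in $g$.
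\end{proposition}

\begin{proof}
Put $\psi(m)=-1$ if $\theta[m](0)\ne0$, and $\psi(m)=1$ otherwise. The non-zero Thetanullwerte correspond to the partitions of $B$ into two sets $A$, $B\setminus A$ of size $g+1$. A non-zero two-torsion point $\eta$ corresponds to a set $E\subset B$ with $2\le |E|=2k\le g+1$. Up to a sign independent of $A$, the character $\langle\,\cdot\,,\eta\rangle$ takes the value $(-1)^{|A\cap E|}$ at the characteristic of $A$.

The average of $(-1)^{|A\cap E|}$ over $A$ equals its average over all $E$ of size $2k$, which is read from the expansion of $(1-t^2)^{g+1}$. Hence
$$
|\hat\psi(\eta)|=\sigma_k:=4^{-g}\binom{2g+2}{g+1}\binom{g+1}{k}\binom{2g+2}{2k}^{-1}.
$$
We have $\sigma_1\ge4/(2g+3)^2$ and $\sigma_{k+1}/\sigma_k=(2k+1)/(2g+1-2k)$. So the $\sigma_k$ decrease in our range, and $\sigma_2<\sigma_1/2$ for $g\ge4$. With $\sigma=\sigma_1$, the algorithm of Goldreich and Levin lists exactly the points $\eta_{ab}$, and possibly $0$. For $g\le3$ we compute $\hat\psi$ directly.

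Join two listed points when their Weil pairing is $-1$. This gives the line graph of the complete graph on $B$. Its cliques of size $2g+1$ are the sets $\{\eta_{ab}\}_{b\neq a}$, and these provide a numbering. Finally, $e(m_S+\eta_{ab})=e(m_S)$ if and only if $S$ contains exactly one of $a,b$. This prescribes every $\langle m_S,\eta_{ab}\rangle$, so $m_S$ is found by linear algebra.
\end{proof}

\section{Genus 2 and genus 3 curves}

\subsection{Genus 2}

Here $n=4$ and $m_j=m_{\{j+2\}}$, so any four odd characteristics form a cyclic system. Theorem \ref{equation} gives, for every curve,
$$
Y^2=\sum_{j=1}^3\frac{1}{r_{j+2}\,(X-x_j)} .
$$
Five Nullwerte are needed, the sixth being given by the Pl\"ucker relation.

The proof of theorem \ref{main}, with $I=\{0,1\}$ and $J=\{2,3\}$, shows that $[0|2]$, $[0|3]$, $[1|2]$ and $[1|3]$ give the $x_j$ and the ratios $\rho_2/\rho_3$, $\rho_0/\rho_1$. Since $\sum\rho_t=0$, these four Nullwerte determine the curve whenever $\rho_0+\rho_1\ne0$. So the bound $2g$ is attained in genus~2 as well, for the general curve.

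Theorem \ref{roots} a) becomes $\ell_{ijk}=[m_{\{i\}},m_{\{k\}}]/[m_{\{j\}},m_{\{k\}}]$, which is Gu\`ardia's formula.

\subsection{Genus 3}

Here $n=5$ and $m_j=m_{\{j+2,j+3\}}$. The five theta lines are the sides of a pentagon inscribed in the canonical conic. Every hyperelliptic curve of genus~3 has the equation
$$
Y^2=\sum_{j=1}^{4}\frac{r_{j-1}r_{j+1}}{X-x_j},
$$
and its Jacobian Nullwerte satisfy $\sum_{j\in\Z/5}r_{j-1}r_{j+1}=0$. This takes 15 theta derivatives, against 54 in \cite[\S10]{Guardia}, and by theorem \ref{main} six Nullwerte suffice.

Writing $[ab,cd,ef]$ for $[m_{\{a,b\}},m_{\{c,d\}},m_{\{e,f\}}]$, we also have
$$
\ell_{123}=\sqrt[3]{\frac{[34,14,13]^2\,[34,14,23]^2}{[34,24,13]^4}},
$$
and by theorem \ref{roots} b) the cube root cannot be removed.

\end{document}
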